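\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\BC{\mathbb{C}}
\newcommand\BR{\mathbb{R}}
\newcommand\BT{\mathbb{T}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\cF{\mathscr{F}}
\newcommand\cM{\mathscr{M}}
\newcommand\fT{\mathscr{T}}
\newcommand\bSp{\mathbf{S}_{\delta(p)}}
\newcommand\Mp{\cM_p(\BT)}
\newcommand\wt{\widetilde}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\norm[2]{\Vert{#1}\Vert_{#2}}
\newcommand\opn[1]{\Vert{#1}\Vert_{p\to p}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Spherical multipliers on homogeneous trees]
{An elementary proof of the $L^p$ spherical \\ multiplier theorem on homogeneous trees}
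\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with explicit constants, of the description of $L^p$ spherical
multipliers on homogeneous trees due to Celotto, Meda and Wr\'obel. Both implications
follow from an identity between matrices, Jensen's inequality and a geometric series.
\end{abstract}

\maketitle

\section{Introduction} \label{s: intro}

Let $q\geq 2$ be an integer, and let $\fT$ be the tree in which every vertex has $q+1$
neighbours, with its graph distance $d$ and the counting measure. Choose a vertex $o$
and put $|x|=d(x,o)$. A function $k$ on $\fT$ is radial if it is constant on each sphere
$\{|x|=n\}$; we then write $k(n)$ for its value there. Convolution with $k$ is the operator
$$
Kf(x)=\sum_{y\in\fT} k\bigl(d(x,y)\bigr)\,f(y),
$$
defined for finitely supported $f$. For any operator $A$ defined on such functions, let
$\opn{A}\in[0,\infty]$ be the supremum of $\norm{Af}{p}$ over all finitely supported $f$
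with $\norm{f}{p}\leq 1$. The space $Cv_p(\fT)$ consists of the radial functions $k$ for which
$\norm{k}{Cv_p(\fT)}:=\opn{K}$ is finite.

Similarly, $Cv_p(\BZ)$ is the space of the kernels of bounded convolution operators on
$L^p(\BZ)$, with the operator norm. Put $\tau=2\pi/\log q$ and $\BT=\BR/\tau\BZ$, and write
$$
\cF F(s)=\sum_{n\in\BZ}F(n)\,q^{-ins}\qquad\forall s\in\BT.
$$
The image of $Cv_p(\BZ)$ under $\cF$, with the transported norm, is the algebra $\Mp$ of
Fourier multipliers. A distribution on $\BT$ that is not in $\Mp$ is given infinite norm.
Finally, $p'$ is the index conjugate to $p$, $\delta(p)=|1/p-1/2|$, and $\bSp$ is the strip
$\{z\in\BC:|\Im z|<\delta(p)\}$.

As on noncompact symmetric spaces, where the result goes back to J.L.~Clerc and
E.M.~Stein \cite{CSt}, the spherical Fourier transform $\wt k$ of a function $k$ in
$Cv_p(\fT)$ is holomorphic in $\bSp$. M.~Cowling, S.~Meda and A.G.~Setti \cite{CMS2} showed
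that its boundary value $\wt k_{\delta(p)}$ lies in $\Mp$. D.~Celotto, Meda and
B.~Wr\'obel \cite{CMW} established the converse, and so obtained the following theorem, with
unspecified constants. The terminology is recalled in Section~\ref{s: background}.

\begin{theorem*}
Let $1\leq p<\infty$, $p\neq2$, and put $C_{p,q}=\coth\bigl(\delta(p)\log q\bigr)$.
A radial function $k$ belongs to $Cv_p(\fT)$ exactly when $\wt k$ has a holomorphic
Weyl-invariant extension to $\bSp$ with boundary value $\wt k_{\delta(p)}$ in $\Mp$. In that case
$$
C_{p,q}^{-1}\,\norm{\wt k_{\delta(p)}}{\Mp}
\leq \norm{k}{Cv_p(\fT)}
\leq C_{p,q}\,\norm{\wt k_{\delta(p)}}{\Mp}.
$$
\end{theorem*}

The proof in \cite{CMW}, which is the only one known to us, works on a subgroup of the
isometry group of $\fT$ provided by an Iwasawa-type decomposition. After a shift of contour in
the spherical inversion formula, the kernel is cut in two. One part is estimated by a
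transference theorem for semidirect products and a bound for truncated convolutors of $\BZ$,
the other by means of the Abel transform. The case $p=1$ is treated separately, and the
necessity is quoted from Cowling, Meda and Setti. For later results on pseudo-differential
operators, see T.~Rana and S.K.~Rano~\cite{RR}.

The proof below needs no isometry group, no inversion formula and no splitting of the kernel.
It gives both implications together, and $p=1$ is not a special case. Orient $\fT$ so that each
vertex has one parent and $q$ children. Let $Pf(x)$ be the value of $f$ at the parent of $x$, and
$Qf(x)$ the sum of its values at the children of $x$. We study
$$
D=PK-KQ
$$
instead of $K$. The matrix of $D$ vanishes at $(x,y)$ unless one of these vertices is an
ancestor of the other. Thus $D$ is an average of copies of one convolution operator on $\BZ$,
and its norm can be computed exactly. On the other hand, $P$ multiplies $L^p$ norms by $q^{1/p}$,
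whereas $Q$ multiplies them by at most $q^{1/p'}$. For $p<2$ the first number is the larger,
and so $D$ and $K$ have comparable norms.

The closest antecedent of this argument is the work of M.~Levi, A.~Martini, F.~Santagati,
A.~Tabacco and M.~Vallarino \cite{LMSTV}. They observed that the skew-symmetric part of the
Riesz transform of the flow Laplacian $\mathscr L$ on $\fT$ comes from a convolution on $\BZ$.
Up to normalisation, that is Lemma~\ref{l: cancellation} below for the kernel of
$\mathscr L^{-1/2}$, and their transference principle \cite[Section~3]{LMSTV} is the upper bound in
Lemma~\ref{l: transference}. The operators $P$ and $Q$ and the differences $k(n)-k(n+2)$ were
used earlier by U.~Haagerup, T.~Steenstrup and R.~Szwarc \cite{HSS} to study radial Schur
multipliers. The series in Lemma~\ref{l: recovery} is the classical solution of Sylvester's
equation (see~\cite{BR}). What we add is the observation that, for $p\neq 2$, passing from $K$ to
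$D$ loses nothing, so that this cancellation proves the whole multiplier theorem.

In Section~\ref{s: background} we compute $\wt k$ and $D$ in terms of one sequence on $\BZ$.
Section~\ref{s: transference} determines the norm of $D$, and Section~\ref{s: main} contains
the proof of the theorem. All the lemmas are proved in full.

\section{Background and two identities} \label{s: background}

For $z$ in $\BC$, put $\gamma(z)=q^{1/2}(q^{iz}+q^{-iz})$. The spherical function $\phi_z$ is
the radial function determined by
\begin{equation} \label{f: spherical}
\phi_z(o)=1,\qquad \sum_{y:\,d(x,y)=1}\phi_z(y)=\gamma(z)\,\phi_z(x)\qquad\forall x\in\fT.
\end{equation}
The spherical Fourier transform of a finitely supported radial function $k$ is
$\wt k(z)=\sum_x k(x)\,\phi_z(x)$. By the Plancherel theorem \cite{FTN,CMS1}, the map
$k\mapsto\wt k$ extends to an isometry from the radial functions in $L^2(\fT)$ onto the even
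functions in $L^2(\BT,\nu)$, where the measure $\nu$ has a bounded and almost everywhere positive density.
We need this only to give a meaning to $\wt k$. In particular, the radial function whose
transform is a given bounded even function on $\BT$ is in $L^2(\fT)$.

A function on $\bSp$ is \emph{Weyl-invariant} if it is even and $\tau$-periodic. If $m$ is
holomorphic and $\tau$-periodic in $\bSp$, we write $m_v(s)=m(s+iv)$ for $|v|<\delta(p)$. The
boundary value $m_{\delta(p)}$ is the limit of $m_v$ as $v\uparrow\delta(p)$, in the sense of
distributions on~$\BT$, when this limit exists.

To a radial function $k$ we attach the sequence $b$ on $\BZ$ given by
\begin{equation} \label{f: b}
b(0)=0,\qquad b(n)=k(n-1)-k(n+1),\qquad b(-n)=-q^n\,b(n)\qquad\forall n\geq1.
\end{equation}
We also use the notation
$$
b^{(p)}(n)=q^{n/p}\,b(n),\qquad u_n(z)=q^{n/2}\,(q^{-inz}-q^{inz}).
$$
Note that $b^{(2)}$ is odd. The first identity is a form of the known inversion formula for the
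Abel transform (see \cite{CMS1}).

\begin{lemma} \label{l: symbol}
Let $k$ be a radial function in $L^2(\fT)$.
\begin{enumerate}
\item[(i)] We have $u_1\wt k=\cF b^{(2)}$ almost everywhere on $\BT$.
\item[(ii)] If $k$ is in $L^p(\fT)$, where $1\leq p<2$, then $\wt k$ has a holomorphic
Weyl-invariant extension to $\bSp$, and $\wt k_{\delta(p)}$ exists.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma_n(z)=\sum_{|x|=n}\phi_z(x)$. Summing \eqref{f: spherical} over spheres gives
$\sigma_1=\gamma$, $\sigma_2=\gamma^2-q-1$, and $\sigma_{n+1}=\gamma\sigma_n-q\sigma_{n-1}$
for $n\geq2$. Since $u_0=0$ and $u_{n+1}=\gamma u_n-qu_{n-1}$, induction shows that
$u_1\sigma_n=u_{n+1}-u_{n-1}$ for $n\geq1$. Hence, if $k$ has finite support,
$$
u_1\wt k
= k(0)\,u_1+\sum_{n\geq1}k(n)\,(u_{n+1}-u_{n-1})
= \sum_{n\geq1}b(n)\,u_n
= \cF b^{(2)}.
$$
A sphere of radius $n$ has at least $q^n$ points, so $k\mapsto b^{(2)}$ is continuous for the
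$L^2$ norms. Thus (i) follows by density.

If $k$ is in $L^p(\fT)$, then $k(n)=O(q^{-n/p})$, whence $b^{(2)}(n)=O(q^{-|n|\delta(p)})$.
Therefore the series
$$
\sum_{n\in\BZ}b^{(2)}(n)\,q^{-inz}=\sum_{n\geq1}b(n)\,u_n(z)
$$
defines a holomorphic function in $\bSp$. This function has a boundary value, because its Fourier
coefficients $q^{nv}b^{(2)}(n)$ on the line $\Im z=v$ are bounded uniformly in $n$ and $v$, and
converge as $v\uparrow\delta(p)$. Like each $u_n$, it is odd and $\tau$-periodic, and vanishes on
$(\tau/2)\BZ$. The function $u_1$ has simple zeros at these points and no other zeros in $\BC$.
Dividing by $u_1$ proves (ii).
\end{proof}

For the second identity we use a concrete model of $\fT$. The vertices are the $q$-adic
intervals $[\ell q^j,(\ell+1)q^j)$, where $j$ and $\ell$ are integers and $\ell\geq0$. The
integer $j$ is the \emph{height} $h(x)$ of such an interval $x$. Each $x$ is joined to its
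\emph{parent} $x^+$, the interval of height $h(x)+1$ that contains it. This graph is connected,
since any two vertices are contained in some $[0,q^j)$. It has no cycles, since a lowest vertex of a cycle would
have two parents. Every vertex has $q+1$ neighbours, so the graph is isomorphic to $\fT$.
The geodesic from $x$ to $y$ ascends to the smallest vertex containing both, and then descends.

For an arbitrary function $f$ on $\fT$, set
$$
Pf(x)=f(x^+),\qquad Qf(x)=\sum_{y:\,y^+=x}f(y).
$$
Both operators preserve finiteness of supports. Every vertex has $q$ children, so counting
and H\"older's inequality give
\begin{equation} \label{f: PQ}
QPf=qf,\qquad \norm{Pf}{p}=q^{1/p}\,\norm{f}{p},\qquad \norm{Qf}{p}\leq q^{1/p'}\,\norm{f}{p}
\qquad\forall p\in[1,\infty).
\end{equation}
For $t\geq0$, let $I_j(t)$ be the vertex of height $j$ that contains $t$. Given any sequence
$b$ on $\BZ$, define, for finitely supported $f$,
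\begin{equation} \label{f: V}
V_bf(x)=q^{-j}\int_x\,\sum_{n\in\BZ}b(n)\,f\bigl(I_{j+n}(t)\bigr)\wrt t,
\qquad\text{where } j=h(x).
\end{equation}

\begin{lemma} \label{l: cancellation}
If $k$ is radial and $b$ is given by \eqref{f: b}, then $PK-KQ=V_b$ on finitely supported functions.
\end{lemma}

\begin{proof}
Apply both sides to the unit mass at $y$, and evaluate at $x$. Denoting Lebesgue measure by
$\lambda$, we have to check that
$$
k\bigl(d(x^+,y)\bigr)-k\bigl(d(x,y^+)\bigr)
= b\bigl(h(y)-h(x)\bigr)\,\frac{\lambda(x\cap y)}{\lambda(x)}.
$$
Put $n=d(x,y)$. If $x=y$, both sides vanish. If $x$ and $y$ are disjoint, then the geodesic between them
passes through $x^+$ and $y^+$, so $d(x^+,y)=d(x,y^+)=n-1$, and again both sides vanish.
If $x\subsetneq y$, both sides equal $k(n-1)-k(n+1)=b(n)$. If $y\subsetneq x$, both equal
$-b(n)=q^{-n}\,b(-n)$.
\end{proof}

\section{A transference lemma} \label{s: transference}

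Formula \eqref{f: V} exhibits $V_b$ as an average of convolutions along the geodesics
$j\mapsto I_j(t)$. This determines its norm.

\begin{lemma} \label{l: transference}
For every $p$ in $[1,\infty)$ and every sequence $b$ on $\BZ$,
$$
\opn{V_b}=\norm{b^{(p)}}{Cv_p(\BZ)},
$$
where infinite values are allowed.
\end{lemma}

\begin{proof}
Put $BF(j)=\sum_n b^{(p)}(n)\,F(j+n)$. The reflection $j\mapsto-j$ conjugates $B$ into
convolution with $b^{(p)}$, so we must show that $\opn{V_b}=\opn{B}$.

For finitely supported $f$ on $\fT$ and $t\geq0$, set $f^t(j)=q^{-j/p}f\bigl(I_j(t)\bigr)$.
The vertices of height $j$ partition $[0,\infty)$ into intervals of length $q^j$. Hence
$$
\int_0^\infty\norm{f^t}{p}^p\wrt t=\norm{f}{p}^p.
$$
If $h(x)=j$, then \eqref{f: V} says that $V_bf(x)$ is the mean of $q^{j/p}Bf^t(j)$ over $t$
in $x$. By Jensen's inequality,
\begin{equation} \label{f: Jensen}
|V_bf(x)|^p\leq\int_x|Bf^t(j)|^p\wrt t.
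\end{equation}
Summing over all $x$, we obtain
$$
\norm{V_bf}{p}^p\leq\int_0^\infty\norm{Bf^t}{p}^p\wrt t\leq\opn{B}^p\,\norm{f}{p}^p.
$$

Conversely, let $F$ be finitely supported on $\BZ$, and let $N$ be so large that $F(j)=0$ for
$j>N$. Put $f(x)=q^{h(x)/p}F\bigl(h(x)\bigr)$ if $x\subseteq[0,q^N)$, and $f(x)=0$ otherwise.
Then $f$ is finitely supported, $f^t=F$ for $t<q^N$, and $f^t=0$ for $t\geq q^N$. In
particular, \eqref{f: Jensen} is an equality when $x\subseteq[0,q^N)$. Summing over these $x$ gives
$$
q^N\sum_{j\leq N}|BF(j)|^p\leq\norm{V_bf}{p}^p\leq\opn{V_b}^p\;q^N\,\norm{F}{p}^p.
$$
Cancel $q^N$ and let $N$ tend to infinity.
\end{proof}

\section{The $L^p$ spherical multiplier theorem} \label{s: main}

We first recover $K$ from $PK-KQ$. For $p$ in $[1,2)$, write
$$
\alpha=q^{1/p},\qquad\beta=q^{1/p'}.
$$
Then $\alpha>\beta$, $\alpha\beta=q$, and $(\alpha+\beta)/(\alpha-\beta)=C_{p,q}$.

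\begin{lemma} \label{l: recovery}
Let $1\leq p<2$, let $k$ be a radial function in $L^2(\fT)$, and put $D=PK-KQ$. Then,
with infinite values allowed,
$$
(\alpha-\beta)\,\opn{K}\leq\opn{D}\leq(\alpha+\beta)\,\opn{K}.
$$
\end{lemma}

\begin{remark}
If $K$ is already known to be bounded, both estimates follow at once from \eqref{f: PQ} and the
triangle inequality. The iteration below serves only to remove this assumption.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{l: recovery}]
The right hand inequality follows from \eqref{f: PQ}. For the other, we may assume that
$\opn{D}$ is finite. Applying $q^{-1}Q$ to the equation $PK=D+KQ$ gives
$K=q^{-1}QD+q^{-1}QKQ$. By iteration,
$$
Kf=\sum_{j=0}^{N-1}q^{-j-1}\,Q^{j+1}DQ^jf+q^{-N}Q^NKQ^Nf
$$
for every finitely supported $f$. Minkowski's inequality shows that
$\norm{Kg}{2}\leq\norm{k}{2}\norm{g}{1}$. Together with \eqref{f: PQ} for the exponents $2$
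and $1$, this bounds the $L^2$ norm of the last term by $q^{-N/2}\norm{k}{2}\norm{f}{1}$.
That term therefore tends to $0$ pointwise. By Fatou's lemma and \eqref{f: PQ},
\[
\norm{Kf}{p}
\leq\sum_{j\geq0}q^{-j-1}\beta^{2j+1}\,\opn{D}\,\norm{f}{p}
=\frac{\opn{D}}{\alpha-\beta}\,\norm{f}{p}. \qedhere
\]
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{theorem} \label{t: main}
Let $1\leq p<\infty$, $p\neq2$. For a radial function $k$ on $\fT$, each of the following
conditions implies the other:
\begin{enumerate}
\item[(i)] $k$ belongs to $Cv_p(\fT)$;
\item[(ii)] $\wt k$ has a holomorphic Weyl-invariant extension to $\bSp$, with boundary value
$\wt k_{\delta(p)}$ in $\Mp$.
\end{enumerate}
When they hold,
$$
C_{p,q}^{-1}\,\norm{\wt k_{\delta(p)}}{\Mp}
\leq \norm{k}{Cv_p(\fT)}
\leq C_{p,q}\,\norm{\wt k_{\delta(p)}}{\Mp}.
$$
\end{theorem}

\begin{proof}
The matrix of $K$ is symmetric, and the transpose of a convolution operator on $\BZ$ is conjugate
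to it by reflection. By duality, neither norm changes when an exponent $p>2$ is replaced by
$p'$. Since $\delta(p)=\delta(p')$, we may assume that $1\leq p<2$.

If (i) holds, then $k$ is in $L^p(\fT)$, being the image under $K$ of the unit mass at $o$,
and Lemma~\ref{l: symbol}~(ii) applies. If (ii) holds, then $\wt k$ is bounded on $\BT$, so $k$ is
in $L^2(\fT)$. In either case $k$ is in $L^2(\fT)$, $\wt k$ is holomorphic and Weyl-invariant
in $\bSp$, and the distribution $m=\wt k_{\delta(p)}$ exists. It suffices to prove the two
inequalities under these assumptions, allowing infinite values.

\smallskip
\emph{Step I: the norm of $D$.}
The function $u_1\wt k$ is holomorphic and $\tau$-periodic in $\bSp$, so it has a Laurent
expansion in powers of $q^{-iz}$. By Lemma~\ref{l: symbol}~(i), the coefficients are $b^{(2)}(n)$.
Thus $(u_1\wt k)_v$ is the Fourier transform of $n\mapsto q^{nv}b^{(2)}(n)$. Letting $v$ increase to
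$\delta(p)=1/p-1/2$, we find that
$$
w\,m=\cF b^{(p)},
\qquad\text{where}\quad w(s)=u_1\bigl(s+i\delta(p)\bigr)=\alpha\,q^{-is}-\beta\,q^{is}.
$$
Lemmas~\ref{l: cancellation} and~\ref{l: transference} now give
\begin{equation} \label{f: exact}
\opn{D}=\norm{w\,m}{\Mp}.
\end{equation}

\emph{Step II: conclusion.}
The Fourier coefficients of $w$ and of
$$
\frac{1}{w(s)}=\frac{q^{is}}{\alpha}\,\sum_{j\geq0}\Bigl(\frac\beta\alpha\Bigr)^{j}q^{2ijs}
$$
have $L^1(\BZ)$ norms $\alpha+\beta$ and $(\alpha-\beta)^{-1}$, respectively. These numbers bound
the norms of $w$ and $1/w$ in the algebra $\Mp$. Hence \eqref{f: exact} implies that
$$
(\alpha-\beta)\,\norm{m}{\Mp}\leq\opn{D}\leq(\alpha+\beta)\,\norm{m}{\Mp}.
$$
By Lemma~\ref{l: recovery}, the same inequalities hold with $\opn{K}$ in place of
$\norm{m}{\Mp}$. So each of these two quantities is at most
$(\alpha+\beta)/(\alpha-\beta)=C_{p,q}$ times the other.
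\end{proof}

\begin{remark}
The proof does not assume that $\wt k$ is bounded on $\bSp$, but this follows from (ii).
Indeed, the Fej\'er means of $\wt k$ are even trigonometric polynomials that converge to
$\wt k$ in $\bSp$. On the line $\Im z=\delta(p)$ they are the Fej\'er means of
$\wt k_{\delta(p)}$. By evenness and the maximum principle, they are bounded on the whole strip by
$\norm{\wt k_{\delta(p)}}{\infty}\leq\norm{\wt k_{\delta(p)}}{\Mp}$.
\end{remark}

\end{document}
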